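\documentclass[aps,pra,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Ergodicity of Linear-Depth Random Circuits for General Post-Processing Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cross-entropy benchmarks compare an average over the bit strings of one circuit with an average over all unitaries. Cheng, Meng, Zhang and Yung called the agreement of these averages to order $2^{-n/2}$ ergodicity. They proved it for designs and polynomials with positive coefficients, and for a few more functions under the Haar measure. We prove that brickwork circuits of depth $O(n)$ are ergodic for all bounded measurable functions and for all functions of polynomial or logarithmic growth. The variance equals its Haar value up to an exponentially smaller error, and linear depth is necessary. The main step is an exponentially accurate Porter--Thomas law: at depth $O(r+\log(n/\varepsilon))$, any $r\le n/200$ output probabilities are jointly within total variation distance $\varepsilon$ of their Haar law, for $\varepsilon$ as small as $2^{-O(n)}$. Earlier total variation bounds for these circuits required depth $n\,\mathrm{poly}(1/\varepsilon)$. As applications, we find the variance of the output entropy and show that a general score function estimates fidelity from one circuit instance under global depolarizing noise.
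\end{abstract}

\maketitle

\section{Introduction}

A random circuit sampling experiment runs one $n$-qubit circuit many times and scores each observed bit string by a function of its ideal probability~\cite{Boixo,Arute}. The mean score is then interpreted using the Porter--Thomas distribution, which describes a Haar random unitary. This interpretation rests on two approximations: one circuit must represent its ensemble, and a circuit of modest depth must represent the Haar measure. The fidelity being measured is typically exponentially small in $n$, so both approximations are needed to exponential accuracy.

Cheng, Meng, Zhang and Yung~\cite{CMZY} formulated the first approximation as an ergodicity condition. It asks that the average of a function $f$ of the output probabilities over the $N=2^n$ bit strings lie within $O(\sigma_f/\sqrt N)$ of the ensemble average, where $\sigma_f$ is the standard deviation of one term. They proved this for unitary $2t$-designs and polynomials of degree $t$ with non-negative coefficients. Under the Haar measure, they also treated positive combinations of real powers and the function $p\ln p$. They left the description of all ergodic functions open.

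Later work has addressed circuits of polynomial size. Hunter-Jones and Haferkamp~\cite{HJH} proved exponential concentration of the collision probability, $f(p)=p^2$, at linear depth. Functions that are not polynomials require control of distributions beyond their moments. Sen and Hunter-Jones~\cite{SHJ} and Hung~\cite{Hung} showed that one output probability of a brickwork circuit approaches the Porter--Thomas law in total variation. Their bounds reach accuracy $\varepsilon$ at depth $n\varepsilon^{-2}$, up to logarithmic factors. At the scale $\varepsilon\approx1/N$ relevant to ergodicity, this depth is exponential.

In this paper we reach that scale at linear depth. We show that single-qubit rotations on many qubits smooth the law of the output amplitudes so strongly that matching $k$ moments gives an error $e^{-\Omega(k)}$ in total variation, for $k$ up to any constant multiple of $n$. This smoothing theorem is proved here in full. Combined with the design depth recently obtained by Li~\cite{Li}, it gives ergodicity at the Haar rate for the logarithmic cross-entropy, the heavy-output probability and every other score of moderate growth. We also prove a matching lower bound on the depth.

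\section{Ergodicity of Random Circuit Ensembles}

For a random unitary $U$ on $n$ qubits, put $\ket\psi=U\ket{0^n}$ and $P_U(x)=|\ip{x}{\psi}|^2$. We write $\EE$ for the average over the ensemble and $\EE_H$ for the Haar average. A \emph{brickwork circuit} of depth $d$ acts on an open chain. Its odd layers apply independent Haar random $SU(4)$ gates to the pairs $\{1,2\},\{3,4\},\dots$, and its even layers do the same on $\{2,3\},\{4,5\},\dots$.

\begin{definition}[Designs and local invariance]
Let $\Phi(\rho)=\EE\,U^{\otimes k}\rho\,U^{\dagger\otimes k}$, and let $\Phi_H$ be its Haar version. The ensemble is a \emph{$(k,\eta)$-design} if $(1-\eta)\Phi_H\preceq\Phi\preceq(1+\eta)\Phi_H$ in the completely positive order. It is \emph{locally invariant} if $VU$ has the same law as $U$ for every fixed $V\in SU(2)^{\otimes n}$.
\end{definition}

Brickwork circuits of depth at least two are locally invariant, since the last gate on each qubit absorbs a single-qubit unitary. Local invariance makes the law of $P_U(x)$ independent of $x$. For a $(k,\eta)$-design, every vector $w$ and every $j\le k$ satisfy
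\begin{equation}\label{eq:moments}
\Big|\EE|\ip{w}{\psi}|^{2j}-\EE_H|\ip{w}{\psi}|^{2j}\Big|\le\eta\,\EE_H|\ip{w}{\psi}|^{2j},
\qquad
\EE_H|\ip{w}{\psi}|^{2j}=\frac{j!\,\|w\|^{2j}}{N(N+1)\cdots(N+j-1)}\le\frac{j!\,\|w\|^{2j}}{N^j}.
\end{equation}
We use one external result on random circuits~\cite[Theorems 1 and 2]{Li}.
\begin{quote}
\textbf{Design depth.} For all sufficiently large $n$, all $2\le k\le 2^n$ and all $0<\eta<1$, brickwork circuits are $(k,\eta)$-designs at depth $O(k+\log(n/\eta))$. Circuits of Haar random gates on uniformly random pairs of qubits are $(k,\eta)$-designs after $O(n(k+\log(n/\eta)))$ gates.
\end{quote}
Appending independent gates preserves the design property, so these bounds hold at all larger depths.

For a measurable function $f:[0,1]\to\RR$, define the bit-string average
\begin{equation}
\bar f_U=\frac1N\sum_{x\in\{0,1\}^n}f(P_U(x)).
\end{equation}
Let $\mu_f$ and $\sigma_f$ be the Haar mean and standard deviation of $f(P_U(x))$, and let $v_f$ be the Haar variance of $\bar f_U$. Ergodicity in the sense of Ref.~\cite{CMZY} means that $\bar f_U$ is within $O(\sigma_f/\sqrt N)$ of its mean with high probability. We measure the size of $f$ by
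\begin{equation}
M_f^4=\max\Big\{\EE\big[f(P_U(x))-\mu_f\big]^4,\ \EE_H\big[f(P_U(x))-\mu_f\big]^4\Big\}.
\end{equation}
Our main result is the following.

\begin{theorem}[Ergodicity at linear depth]\label{thm:main}
For every integer $a\ge1$ there is a constant $C_a$ such that, for all sufficiently large $n$, brickwork circuits of depth $d\ge C_an$ have the following properties.
\begin{enumerate}
\item[(i)] Every measurable $f$ with $M_f<\infty$ satisfies
\begin{equation}\label{eq:main}
\Big|\EE(\bar f_U-\mu_f)^2-v_f\Big|\le N^{-a}M_f^2,\qquad v_f\le\Big(1+\frac2N\Big)\frac{\sigma_f^2}{N}.
\end{equation}
\item[(ii)] If $0<M_f^2\le N^{a-2}\sigma_f^2<\infty$, then for every $\alpha>0$,
\begin{equation}\label{eq:erg}
\Pr\Big(|\bar f_U-\mu_f|\ge\alpha\frac{\sigma_f}{\sqrt N}\Big)\le\frac{1+4/N}{\alpha^2}.
\end{equation}
The same bound holds with $\mu_f$ and $\sigma_f$ replaced by the mean and standard deviation in the circuit ensemble.
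\item[(iii)] If $|f|\le1$, then for every $\alpha>0$ and every integer $1\le\ell\le a$,
\begin{equation}
\Pr\Big(|\bar f_U-\mu_f|\ge\frac{\alpha}{\sqrt N}\Big)\le9\,\ell!\,\Big(\frac{16}{\alpha^2}\Big)^{\ell}.
\end{equation}
\end{enumerate}
\end{theorem}

Two remarks precede the proof. First, no continuity, monotonicity or sign condition is placed on $f$, which may also depend on $n$. To describe the scope of (ii), call a measurable $\phi:(0,\infty)\to\RR$ \emph{admissible} if
\begin{equation}
|\phi(u)|\le B\,(1+u^q+|\ln u|^q)
\end{equation}
for some constants $B,q$. Fix finitely many admissible functions $\phi_i$, no nontrivial combination of which is constant almost everywhere. Appendix~\ref{app:admissible} shows that at depth $d\ge C_3n$ and for large $n$,
\begin{equation}\label{eq:class}
f(p)=c_0+\sum_ic_i\,\phi_i(Np)\qquad\Longrightarrow\qquad M_f\le n^{O(1)}\sigma_f,
\end{equation}
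uniformly in the coefficients. Thus (ii) applies with $a=3$. This class contains polynomials of any fixed degree with arbitrary signs, positive real powers, $p\ln p$ and threshold functions. It also contains $-\ln p$, for which Ref.~\cite{CMZY} gave numerical evidence.

Second, the order of the depth is optimal. Proposition~\ref{prop:lower} below shows that Eq.~\eqref{eq:main} fails at depth $n/5$ even for a quadratic function. The constants $C_a$ are large and have not been optimized.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\varepsilon=N^{-2a}/4$. By Corollary~\ref{cor:PT} below, we can choose $C_a$ so that any $r\le2a$ output probabilities are jointly within total variation distance $\varepsilon$ of their Haar law. We also take $C_a$ large enough that the circuit is an $(n,1/2)$-design.

Let $G$ be a function of at most $2a$ output probabilities. The Cauchy--Schwarz inequality, applied to the absolute difference of the two laws, gives
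\begin{equation}\label{eq:transfer}
|\EE G-\EE_HG|\le\sqrt{2\varepsilon\,(\EE G^2+\EE_HG^2)}\le N^{-a}\max\{\EE G^2,\EE_HG^2\}^{1/2}.
\end{equation}
Put $g_x=f(P_U(x))-\mu_f$, so that $(\bar f_U-\mu_f)^2=N^{-2}\sum_{x,y}g_xg_y$. The second moment of $g_xg_y$ is at most $M_f^4$ in both ensembles. Applying Eq.~\eqref{eq:transfer} to each term proves the first bound in (i). The second is contained in Lemma~\ref{lem:haar}.

Under the hypothesis of (ii), part (i) gives $\EE(\bar f_U-\mu_f)^2\le(1+3/N)\sigma_f^2/N$, and Markov's inequality proves Eq.~\eqref{eq:erg}. The variance of $\bar f_U$ in the circuit ensemble obeys the same upper bound. Applying Eq.~\eqref{eq:transfer} to $g_x$ and $g_x^2$ gives
\begin{equation}
\EE g_x^2-(\EE g_x)^2\ge\sigma_f^2-2N^{-a}M_f^2\ge(1-2/N^2)\,\sigma_f^2.
\end{equation}
Since $1+3/N\le(1+4/N)(1-2/N^2)$ for $N\ge4$, Chebyshev's inequality proves the last assertion of (ii).

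For (iii), expand $(\bar f_U-\mu_f)^{2\ell}$ as an average of products of $2\ell$ factors $g_x$. Each product is bounded by $4^\ell$, so its two expectations differ by at most $2\varepsilon\,4^\ell\le(4/N)^\ell$. Lemma~\ref{lem:haar} now gives $\EE(\bar f_U-\mu_f)^{2\ell}\le9\,\ell!\,(16/N)^\ell$, and we apply Markov's inequality.
\end{proof}

\begin{lemma}[Haar fluctuations]\label{lem:haar}
Let $N\ge8$ and $\sigma_f<\infty$, and put $\tilde\sigma_f^2=\min_{b,c}\EE_H[f(P_U(x))-b-cP_U(x)]^2\le\sigma_f^2$. Then
\begin{equation}\label{eq:haarvar}
\Big(1-\frac2N\Big)\frac{\tilde\sigma_f^2}{N}\le v_f\le\Big(1+\frac2N\Big)\frac{\tilde\sigma_f^2}{N},
\end{equation}
with equality on the right for quadratic $f$. If $|f|\le1$, then $\EE_H(\bar f_U-\mu_f)^{2\ell}\le8\,\ell!\,(16/N)^\ell$ for all integers $\ell\ge1$.
\end{lemma}

The proof, which uses known tools, is in Appendix~\ref{app:haar}. The lemma answers the question of Ref.~\cite{CMZY} for the Haar measure: every square-integrable function is ergodic. It also shows that exact $2t$-designs are ergodic for all real polynomials of degree $t$, because the variance then involves moments of order at most $2t$.

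The essential ingredient of Theorem~\ref{thm:main} is the next result.

\begin{theorem}[Smoothing by single-qubit gates]\label{thm:smooth}
There is an absolute constant $C_0$ with the following property. Let $r,m,k$ be positive integers with $100r\le m\le n/2$ and $k\ge C_0m$. For every locally invariant $(k,e^{-k})$-design and all distinct $x_1,\dots,x_r$, the law of $(P_U(x_1),\dots,P_U(x_r))$ is within total variation distance
\begin{equation}
(2m/k)^{m/24}
\end{equation}
of its Haar law.
\end{theorem}

The proof is in Appendix~\ref{app:smooth}. Moments of order up to $k$ determine the characteristic function of the rescaled amplitudes at frequencies up to order $\sqrt k$, but they do not force it to decay at higher frequencies. Rotating $m$ qubits through small angles makes the amplitudes entire functions of $m$ parameters. Outside an exponentially unlikely event, their gradient has length of order $\sqrt m$ and is nearly constant on a complex ball. A contour deformation then bounds the characteristic function at frequency $\omega$ by $(O(\sqrt m)/\omega)^m$. The two frequency ranges meet once $k$ is a constant multiple of $m$.

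\begin{corollary}[Porter--Thomas law with exponential accuracy]\label{cor:PT}
For every $b\ge1$ there is a constant $C$ such that the following holds for large $n$. Let $1\le r\le n/200$ and $2^{-bn}\le\varepsilon\le1/2$. For brickwork circuits of depth
\begin{equation}
d\ge C\big(r+\log(n/\varepsilon)\big),
\end{equation}
any $r$ output probabilities are jointly within total variation distance $\varepsilon$ of their Haar law. The same holds for at least $Cn(r+\log(n/\varepsilon))$ Haar random gates on random pairs, followed by a layer of Haar random single-qubit gates.
\end{corollary}

\begin{proof}
Take $m=\min\{\lfloor n/2\rfloor,\max\{100r,\lceil\log_2(1/\varepsilon)\rceil\}\}$. Then $100r\le m\le n/2$ and $\log_2(1/\varepsilon)\le3bm$. Let $k=\kappa m$, where $\kappa\ge\max\{C_0,2^{72b+1}\}$ is a fixed integer. Both ensembles are locally invariant. They are $(k,e^{-k})$-designs at depth $O(k+\log n)$ and gate count $O(n(k+\log n))$, respectively. Theorem~\ref{thm:smooth} bounds the distance by $(2/\kappa)^{m/24}\le2^{-3bm}\le\varepsilon$.
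\end{proof}

Theorem~\ref{thm:main} therefore also holds for the second ensemble, with $O(n^2)$ gates. For brickwork circuits we have the following converse, proved in Appendix~\ref{app:lower}.

\begin{proposition}[Linear depth is necessary]\label{prop:lower}
Let $f(p)=(Np)^2$, so that $\sigma_f^2\le24$. For every odd depth $3\le d\le n/5$,
\begin{equation}
\EE\bar f_U-\mu_f\ge N^{-0.47}/900,
\qquad\text{and hence}\qquad
N\,\EE(\bar f_U-\mu_f)^2\ge N^{0.06}/900^2.
\end{equation}
\end{proposition}

This is incompatible with Eq.~\eqref{eq:main} for $a=3$ at large $n$ whenever $M_f=O(N)$, in particular whenever the fourth moment of $f$ is comparable to its Haar value. Regardless of $M_f$, it rules out mean square deviation $O(\sigma_f^2/N)$ from the Haar value at these depths.

\section{Generalized cross-entropy benchmarking}

\subsection{General framework}

Fix one circuit $U$, and let $X_1,\dots,X_T$ be independent samples from the experimental distribution $Q_U$. Choose an admissible score function $s$ and compute
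\begin{equation}
\widetilde C=\frac1T\sum_{i=1}^Ts\big(NP_U(X_i)\big).
\end{equation}
This is the estimator of Ref.~\cite{CMZY} for $f(p)=Np\,s(Np)$. Its reference values for an ideal device and for uniform samples are
\begin{equation}
y_1=\int_0^\infty u\,s(u)\,e^{-u}\,du,\qquad y_0=\int_0^\infty s(u)\,e^{-u}\,du.
\end{equation}
When $y_1\ne y_0$, define $\widetilde F=(\widetilde C-y_0)/(y_1-y_0)$. The scores $s(u)=u$, $s(u)=\ln u$ and $s(u)=\mathbf 1[u>\ln2]$ give the linear cross-entropy, logarithmic cross-entropy and heavy-output benchmarks.

\subsection{Case studies}

\paragraph{Correlated bit flips and global depolarizing noise.}
Suppose that
\begin{equation}\label{eq:noise}
Q_U(x)=\sum_{e\in\{0,1\}^n}\pi(e)\,P_U(x\oplus e),
\end{equation}
where $\pi$ is any probability distribution that does not depend on $U$. This covers every Pauli channel acting on the output state. Global depolarizing noise with fidelity parameter $F$ is the case $\pi(e)=F\delta_{e,0}+(1-F)/N$.

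\begin{proposition}[Estimation from one circuit instance]\label{prop:xeb}
Let $s$ be admissible with $y_1\ne y_0$. For large $n$, brickwork circuits of depth $d\ge C_3n$ satisfy
\begin{equation}
\EE\big(\widetilde F-\pi(0)\big)^2\le K_s\Big(\frac1T+\frac1N\Big)
\end{equation}
under the noise \eqref{eq:noise}. The expectation is over the circuit and the samples, and $K_s$ depends only on $s$.
\end{proposition}

\begin{proof}
Write $u_x=NP_U(x)$ and $Y_e=N^{-1}\sum_xs(u_x)u_{x\oplus e}$. The conditional mean of $\widetilde C$ given $U$ is $\sum_e\pi(e)Y_e$. Put $z_0=y_1$, and $z_e=y_0$ for $e\ne0$.

Split the bit strings into two equal halves, each closed under $x\mapsto x\oplus e$. If the $u_x$ were independent standard exponential variables, the average over either half would have mean $z_e$ and variance $O(1/N)$. By the density bound \eqref{eq:domination}, $\EE_H(Y_e-z_e)^2=O(1/N)$, uniformly in $e$.

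The square $(Y_e-z_e)^2$ is an average of functions of at most four output probabilities. Their second moments are $n^{O(1)}$ by H\"older's inequality and Eq.~\eqref{eq:polymoments}. Equation~\eqref{eq:transfer} with $a=3$ therefore gives $\EE(Y_e-z_e)^2=O(1/N)$. By convexity, $\sum_e\pi(e)Y_e$ is within mean square distance $O(1/N)$ of $y_0+\pi(0)(y_1-y_0)$.

The expected sampling variance is at most $T^{-1}\max_{x,e}\EE[s(u_x)^2u_{x\oplus e}]$. This is $O(1/T)$, again by Eqs.~\eqref{eq:domination} and \eqref{eq:transfer}. Adding the two contributions proves the claim.
\end{proof}

\paragraph{Output entropy.}
Let $S(U)=-\sum_xP_U(x)\ln P_U(x)$. For $f(p)=Np\ln(Np)$ we have $\bar f_U=\ln N-S(U)$. As $n\to\infty$, dominated convergence (Appendix~\ref{app:admissible}) shows that $\tilde\sigma_f^2$ tends to its value for a standard exponential variable $u$, namely
\begin{equation}
\operatorname{Var}(u\ln u)-\operatorname{Cov}(u\ln u,u)^2=\frac{\pi^2}{3}-3.
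\end{equation}
Theorem~\ref{thm:main}(i), Lemma~\ref{lem:haar} and Eq.~\eqref{eq:transfer} then show that at depth $d\ge C_3n$,
\begin{equation}\label{eq:entropy}
|\EE S-\EE_HS|\le n^{O(1)}N^{-3},\qquad
\operatorname{Var}S=\Big(\frac{\pi^2}{3}-3+o(1)\Big)2^{-n}.
\end{equation}

\subsection{Relation to other results}

The closest work is that of Hung~\cite{Hung}, who used local invariance to smooth the output law of a strong design. For exact designs, invariance on one qubit gives total variation error $O(k^{-1/2})$ there. Invariance under the \emph{full} unitary group on $\log k+O(1)$ qubits gives $2^{-\Omega(k)}$. Brickwork circuits have the first property but not the second. Theorem~\ref{thm:smooth} obtains an exponential rate from single-qubit invariance alone, and for joint laws. Some hypothesis beyond the design property is needed, since Hung also shows that the rate $k^{-1/2}$ is optimal for general designs in Kolmogorov distance when $k\le N$.

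The exponential gain does not follow from the improved design depth alone. An error of $k^{-1/2}$ requires exponential depth to reach $1/N$, even when combined with Ref.~\cite{Li}. Conversely, Theorem~\ref{thm:smooth} does not use Ref.~\cite{Li}. With the earlier design depth $O(nk+\log(1/\eta))$ of Baer and Haah~\cite{BH}, it yields Theorem~\ref{thm:main} at depth $O(n^2)$.

For the entropy, Ref.~\cite{Hung} bounds the standard deviation in a strong $(k,\eta)$-design by $O(2^{-n/2}+k^{-1/8}+\eta^{1/4})$. Equation~\eqref{eq:entropy} gives the Haar value, including its constant. Theorem~\ref{thm:main} extends the linear-depth concentration of Ref.~\cite{HJH} from the collision probability to general functions. Benchmarks with general scores have also been analyzed under Haar and independence assumptions~\cite{Morvan,CMZY}. Proposition~\ref{prop:xeb} removes those assumptions for the noise \eqref{eq:noise}. It does not address noise between the gates, whose approximation by global depolarizing noise is studied in Ref.~\cite{DHB}.

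\section{Conclusion}

Ergodicity at the rate $2^{-n/2}$ holds for brickwork circuits of linear depth and for every admissible post-processing function. The variance agrees with the Haar prediction, and the order of the depth cannot be lowered. The underlying reason is that single-qubit randomness turns moment matching into an exponentially accurate Porter--Thomas law. It remains open to obtain constants small enough for present experiments, and to prove equally precise statements when noise acts throughout the circuit.

\begin{thebibliography}{99}
\bibitem{Boixo} S. Boixo \emph{et al.}, Characterizing quantum supremacy in near-term devices, Nat. Phys. \textbf{14}, 595 (2018).
\bibitem{Arute} F. Arute \emph{et al.}, Quantum supremacy using a programmable superconducting processor, Nature \textbf{574}, 505 (2019).
\bibitem{CMZY} B. Cheng, F. Meng, Z.-J. Zhang and M.-H. Yung, Generalized cross-entropy benchmarking for random circuits with ergodicity, arXiv:2502.09015.
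\bibitem{HJH} N. Hunter-Jones and J. Haferkamp, Ideal random quantum circuits pass the LXEB test, arXiv:2602.22692.
\bibitem{SHJ} A. Sen and N. Hunter-Jones, Local random quantum circuits converge to the Porter-Thomas distribution in polynomial depth, arXiv:2610.02125.
\bibitem{Hung} S.-H. Hung, Random quantum circuits beyond moment matching, arXiv:2610.02135.
\bibitem{Li} Z. Li, Unstructured random circuits form unitary designs quickly, arXiv:2612.28380.
\bibitem{BH} T. Baer and J. Haah, Random unitary circuits with constant spectral gap, arXiv:2607.20919.
\bibitem{Morvan} A. Morvan \emph{et al.}, Phase transition in random circuit sampling, arXiv:2304.11119.
\bibitem{DHB} A. M. Dalzell, N. Hunter-Jones and F. G. S. L. Brand\~ao, Random quantum circuits transform local noise into global white noise, Commun. Math. Phys. \textbf{405}, 78 (2024).
\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolutions, arXiv:math-ph/0109003.
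\bibitem{Caputo} P. Caputo, On the spectral gap of the Kac walk and other binary collision processes, arXiv:0807.3415.
\bibitem{DF} P. Diaconis and D. Freedman, A dozen de Finetti-style results in search of a theory, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23}, 397 (1987).
\bibitem{Deshpande} A. Deshpande \emph{et al.}, Tight bounds on the convergence of noisy random circuits to the uniform distribution, PRX Quantum \textbf{3}, 040329 (2022).
\end{thebibliography}

\appendix

\section{Proof of the smoothing theorem}\label{app:smooth}

Separating low and high frequencies, and estimating an oscillatory integral by moving its contour, are classical methods. Here we show that $O(m)$ moments suffice to make both steps work with an error exponentially small in $m$.

\subsection{Setup}

Put $\lambda=(k/2m)^{1/12}$, so that $k=2\lambda^{12}m$ and the claimed bound is $\lambda^{-m/2}$. By increasing $C_0$, we may assume that $\lambda$ exceeds any absolute constant. Multiply $\psi$ by an independent uniform phase. This changes neither the output probabilities nor Eq.~\eqref{eq:moments}. It suffices to prove the bound for the vector of amplitudes
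\begin{equation}
A=\big(\sqrt N\ip{x_1}{\psi},\dots,\sqrt N\ip{x_r}{\psi}\big)\in\CC^r\cong\RR^{2r}.
\end{equation}
The Haar ensemble satisfies the hypotheses of the theorem, so every estimate below applies to it as well.

There is a set of at most $r-1$ coordinates on which $x_1,\dots,x_r$ are already distinct. To find one, repeatedly add a coordinate that separates two strings not yet distinguished. Choose $m$ other qubits and label them $1,\dots,m$. Let $X_l$ be the Pauli $X$ operator on qubit $l$. For a unit vector $\xi\in\CC^r$, put $\ket\xi=\sum_j\xi_j\ket{x_j}$. By the choice of qubits,
\begin{equation}\label{eq:orth}
\text{the vectors }\ \Big(\prod_{l\in L}X_l\Big)\ket\xi,\quad L\subseteq\{1,\dots,m\},\ \text{ are orthonormal.}
\end{equation}
For $z\in\CC^m$, define $R(z)=\exp(i\sum_lz_lX_l)$ and
\begin{equation}
A(z)=\big(\sqrt N\bra{x_j}R(z)\ket\psi\big)_{j=1}^r,\qquad
A_\xi(z)=\sqrt N\bra\xi R(z)\ket\psi,\qquad
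h_\xi(z)=\tfrac12\Big(A_\xi(z)+\overline{A_\xi(\bar z)}\Big).
\end{equation}
These functions are entire. For real $\theta$, the value $h_\xi(\theta)=\re A_\xi(\theta)$ is the real inner product of $\xi$ and $A(\theta)$. By local invariance, $A(\theta)$ has the same law as $A$. Expanding $R(z)=\prod_l(\cos z_l+iX_l\sin z_l)$ and using Eq.~\eqref{eq:orth} gives
\begin{equation}\label{eq:norm}
\big\|R(z)^\dagger\ket\xi\big\|^2=\prod_l\cosh(2\im z_l)\le e^{2\|z\|^2}.
\end{equation}
Finally, let $b_\xi=\nabla h_\xi(0)\in\RR^m$. Its components $\sqrt N\re\big(i\bra\xi X_l\ket\psi\big)$ are real-linear in $\xi$.

\subsection{Low frequencies}

\begin{lemma}\label{lem:low}
If $\|w\|^2\le k/2$ and $Y=\sqrt N\re\ip{w}{\psi}$, then $|\EE e^{iY}-\EE_He^{iY}|\le4e^{-k/2}$.
\end{lemma}

\begin{proof}
Because of the uniform phase, $\EE e^{iY}=\EE\cos Y$ and $\EE Y^{2j}=4^{-j}\binom{2j}{j}N^j\,\EE|\ip{w}{\psi}|^{2j}$. By Eq.~\eqref{eq:moments}, the even moments of $Y$ up to order $2k$ match their Haar values with relative error $e^{-k}$, and $\EE_HY^{2j}/(2j)!\le(k/8)^j/j!$. The Taylor polynomial of $\cos Y$ of degree $2k-2$ has remainder at most $Y^{2k}/(2k)!$. The difference is therefore at most
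\[
e^{-k}e^{k/8}+3\,\frac{(k/8)^k}{k!}\le e^{-7k/8}+3(e/8)^k\le4e^{-k/2}.\qedhere
\]
\end{proof}

\subsection{Most states are regular}

Call $\psi$ \emph{regular} if
\begin{equation}\label{eq:regular}
\sup_{z\in\CC^m,\ \|z\|\le1}\|A(z)\|\le\lambda\sqrt m
\qquad\text{and}\qquad
\min_{\|\xi\|=1}\|b_\xi\|\ge\frac{\sqrt m}{\lambda}.
\end{equation}

\begin{lemma}\label{lem:regular}
The probability that $\psi$ is not regular is at most $\delta:=\lambda^{-3m/4}$.
\end{lemma}

\begin{proof}
We begin with the first condition. The function $|A_\xi|^{2m}$ is subharmonic on $\CC^m$. For $\|z\|\le1$, its value at $z$ is at most its average over the unit ball centered at $z$. This is at most $4^m$ times its average over the ball of radius $2$ centered at $0$. Moreover, averaging over a uniform unit vector $\xi\in\CC^r$ gives
\[
\|A(z)\|^{2m}=\binom{m+r-1}{m}\EE_\xi|A_\xi(z)|^{2m}\le4^m\,\EE_\xi|A_\xi(z)|^{2m}.
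\]
By Eqs.~\eqref{eq:moments} and \eqref{eq:norm}, $\EE|A_\xi(z)|^{2m}\le2\,m!\,e^{8m}$ whenever $\|z\|\le2$. Hence
\[
\EE\sup_{\|z\|\le1}\|A(z)\|^{2m}\le2\,(16e^8m)^m.
\]
By Markov's inequality, the first condition fails with probability at most $2(16e^8/\lambda^2)^m$.

For the second condition, fix a unit vector $\xi$. Let $\gamma\in\RR^m$ have independent centered Gaussian entries of variance $2\lambda^2$. Then
\[
e^{-\lambda^2\|b_\xi\|^2}=\EE_\gamma e^{i\gamma\cdot b_\xi},\qquad
\gamma\cdot b_\xi=\sqrt N\re\ip{w}{\psi},\qquad
\ket w=-i\sum_l\gamma_lX_l\ket\xi.
\]
Equation~\eqref{eq:orth} gives $\|w\|=\|\gamma\|$. Since $\EE_\gamma e^{\|\gamma\|^2/(8\lambda^2)}=2^{m/2}$, the event $\|\gamma\|^2>k/2$ has probability at most $2^{m/2}e^{-k/(16\lambda^2)}$. Lemma~\ref{lem:low} therefore yields
\begin{equation}\label{eq:laplace}
\EE e^{-\lambda^2\|b_\xi\|^2}
\le\EE_He^{-\lambda^2\|b_\xi\|^2}+4e^{-k/2}+2\cdot2^{m/2}e^{-k/(16\lambda^2)}
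\le\EE_He^{-\lambda^2\|b_\xi\|^2}+\lambda^{-m}.
\end{equation}
Under the Haar measure, $b_\xi/\sqrt N$ consists of $m$ orthonormal real coordinates of a uniform point on $S^{2N-1}$. The density of $b_\xi$ is thus
\[
\frac{\Gamma(N)}{\Gamma(N-m/2)\,(\pi N)^{m/2}}\Big(1-\frac{\|b\|^2}{N}\Big)_+^{N-m/2-1}\le\pi^{-m/2}.
\]
It follows that the Haar expectation in Eq.~\eqref{eq:laplace} is at most $\lambda^{-m}$. Markov's inequality gives
\begin{equation}
\Pr\big(\|b_\xi\|\le2\sqrt m/\lambda\big)\le2e^{4m}\lambda^{-m}.
\end{equation}

Take a $\lambda^{-2}$-net of the unit sphere of $\RR^{2r}$ with at most $(3\lambda^2)^{2r}$ points. When the first condition holds, $|h_\xi|\le\lambda\sqrt m$ on the complex unit ball. Cauchy's estimate then shows that the linear map $\xi\mapsto b_\xi$ has norm at most $\lambda\sqrt m$. If $\|b_\xi\|>2\sqrt m/\lambda$ at every net point, the second condition follows. Since $r\le m/100$, the total failure probability is at most
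\[
2(16e^8/\lambda^2)^m+2e^{4m}(3\lambda^2)^{m/50}\lambda^{-m}\le\lambda^{-3m/4}
\]
for large $\lambda$.
\end{proof}

\subsection{High frequencies}

Put $\rho=\lambda^{-3}$. Let $\theta\in\RR^m$ be independent of $\psi$, with density proportional to $(\rho^2-\|\theta\|^2)_+^m$.

\begin{lemma}\label{lem:high}
For every regular $\psi$, every unit vector $\xi$ and every $\omega>0$,
\begin{equation}
\big|\EE_\theta\,e^{i\omega h_\xi(\theta)}\big|\le\big(\lambda^5\sqrt m/\omega\big)^m.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_\xi$ and $v=b_\xi/\|b_\xi\|\in\RR^m$. Cauchy's estimate gives $|\partial_vh(z)|\le2\lambda\sqrt m$ for $\|z\|\le1/2$. On that ball, the Schwarz lemma applied along complex lines through the origin gives $|\partial_vh(z)-\partial_vh(0)|\le8\lambda\sqrt m\,\|z\|$. Since $\partial_vh(0)=\|b_\xi\|\ge\sqrt m/\lambda$, we obtain for $\lambda\ge16$
\begin{equation}\label{eq:monotone}
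\re\partial_vh(z)\ge\beta:=\frac{\sqrt m}{2\lambda}\qquad\text{for all }z\in\CC^m\text{ with }\|z\|\le\rho.
\end{equation}

Decompose $\theta=y+tv$ with $y\perp v$, and fix $y$ with $\tau:=(\rho^2-\|y\|^2)^{1/2}>0$. For complex $t$ with $|t|\le\tau$, we have $\|y+tv\|^2=\|y\|^2+|t|^2\le\rho^2$. The function $H(t)=h(y+tv)$ is entire and is real on the real axis. Integrating Eq.~\eqref{eq:monotone} along vertical segments shows that $\im H(t)\ge\beta\im t$ on the upper half-disk of radius $\tau$.

Now replace the interval $[-\tau,\tau]$ by the upper semicircle $t=\tau e^{i\varphi}$, on which $|\tau^2-t^2|=2\tau^2\sin\varphi$. This gives
\begin{equation}
\bigg|\int_{-\tau}^{\tau}(\tau^2-t^2)^me^{i\omega H(t)}\,dt\bigg|
\le\pi\tau\sup_{c\ge0}\,(2\tau^2c)^me^{-\omega\beta\tau c}
=\pi\tau\Big(\frac{2\tau m}{e\,\omega\beta}\Big)^m
\le\pi\rho^{m+1}\Big(\frac{m}{\omega\beta}\Big)^m.
\end{equation}
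Let $V$ be the volume of the unit ball of $\RR^{m-1}$. Integrating over $y$ bounds the unnormalized oscillatory integral by $\pi V\rho^{2m}(m/(\omega\beta))^m$.

The weight is at least $(\rho^2/2)^m$ on the cylinder $\|y\|\le\rho/2$, $|t|\le\rho/2$. Its integral is therefore at least $2\cdot4^{-m}V\rho^{3m}$. The ratio of the two bounds is
\[
\frac\pi2\Big(\frac{4m}{\omega\beta\rho}\Big)^m=\frac\pi2\Big(\frac{8\lambda^4\sqrt m}{\omega}\Big)^m\le\Big(\frac{\lambda^5\sqrt m}{\omega}\Big)^m.\qedhere
\]
\end{proof}

\subsection{Fourier inversion}

By local invariance, the law $\nu$ of $A$ is also the law of $A(\theta)$ for the random $\theta$ above. Let $\nu^{\rm reg}$ be the part of this law contributed by regular states $\psi$. Define $\nu_H$ and $\nu_H^{\rm reg}$ in the same way, and put $D=\nu^{\rm reg}-\nu_H^{\rm reg}$. By Lemma~\ref{lem:regular}, each omitted part has mass at most $\delta$. By Eq.~\eqref{eq:regular}, $D$ is supported in the ball of radius $\lambda\sqrt m$ in $\RR^{2r}$.

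Set $\Omega=\lambda^6\sqrt m=\sqrt{k/2}$. Lemmas~\ref{lem:low} and \ref{lem:high} bound the Fourier transform of $D$ by
\begin{equation}
|\widehat D(\zeta)|\le
\begin{cases}
4e^{-k/2}+2\delta\le3\delta,&\|\zeta\|\le\Omega,\\[2pt]
2\lambda^{-m}\big(\Omega/\|\zeta\|\big)^m,&\|\zeta\|>\Omega.
\end{cases}
\end{equation}
Write $W(t)=\pi^rt^{2r}/r!$ for the volume of a ball of radius $t$ in $\RR^{2r}$. Since
\[
\int_{\|\zeta\|>\Omega}\big(\Omega/\|\zeta\|\big)^m\,d\zeta=\frac{2r}{m-2r}\,W(\Omega),
\]
we have $\int|\widehat D|\le4\delta\,W(\Omega)$. Hence $D$ has a density bounded in absolute value by $(2\pi)^{-2r}4\delta\,W(\Omega)$. Multiplying by the volume of the supporting ball and using $m^r/r!\le e^m$, we get
\begin{equation}
\|D\|_1\le4\delta\,(2\pi)^{-2r}\,W(\Omega)\,W(\lambda\sqrt m)
=4\delta\,\frac{(\lambda^7m/2)^{2r}}{(r!)^2}
\le4\delta\,\lambda^{14r}e^{2m}.
\end{equation}
Finally, $14r\le0.14m$, so for large $\lambda$,
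\begin{equation}
d_{\rm TV}(\nu,\nu_H)\le\delta+\tfrac12\|D\|_1\le3e^{2m}\lambda^{-0.61m}\le\lambda^{-m/2}.
\end{equation}
This proves Theorem~\ref{thm:smooth}.\qed

\section{Fluctuations under the Haar measure}\label{app:haar}

We prove Lemma~\ref{lem:haar}. The variance calculation uses the correlation operator from the theory of Kac's model~\cite{CCL,Caputo}. The moment bound uses a density comparison of the kind found in Ref.~\cite{DF}.

\paragraph{Variance.}
The Haar output distribution is uniform on the simplex, and $p=P_U(x)$ has law $\mathrm{Beta}(1,N-1)$. For $y\ne x$, define $(Kf)(p)=\EE_H[f(P_U(y))\mid P_U(x)=p]$. Exchangeability makes $K$ a self-adjoint contraction on $L^2$ of this Beta law. Given $p$, the variable $P_U(y)/(1-p)$ has law $\mathrm{Beta}(1,N-2)$. Therefore
\[
Kp^j=\binom{N+j-2}{j}^{-1}(1-p)^j.
\]
Thus $K$ preserves the polynomials of degree at most $j$. The orthonormal polynomials $L_j$, which form a basis, are then eigenfunctions with eigenvalues $(-1)^j\binom{N+j-2}{j}^{-1}$. For $f=\sum_jc_jL_j$, summing the covariances gives
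\begin{equation}
v_f=\frac1N\sum_{j\ge1}c_j^2\bigg[1+(-1)^j(N-1)\binom{N+j-2}{j}^{-1}\bigg].
\end{equation}
The bracket vanishes at $j=1$ and equals $1+2/N$ at $j=2$. Its distance from $1$ decreases with $j$. Since $\tilde\sigma_f^2=\sum_{j\ge2}c_j^2$, Eq.~\eqref{eq:haarvar} follows.

\paragraph{Higher moments.}
Put $q=N/2-1$. Any $N/2$ of the variables $u_x=NP_U(x)$ have joint density
\[
\frac{(N-1)!}{q!\,N^{N/2}}\Big(1-\frac tN\Big)_+^{q},
\]
where $t$ is their sum. The ratio of this density to $e^{-t}$ is largest at $t=N-q$. By Stirling's bounds, the ratio is at most
\begin{equation}\label{eq:domination}
\frac{N!\,e^N/N^N}{q!\,e^q/q^q}\le e^{1/(12N)}\sqrt{N/q}\le2.
\end{equation}
So the Haar expectation of a non-negative function of these variables is at most twice its expectation for independent standard exponentials.

Let $|f|\le1$, extend $f$ by zero outside $[0,1]$, and put $\mu_0=\int_0^\infty f(u/N)e^{-u}\,du$. Hoeffding's inequality for each half of the bit strings, together with Eq.~\eqref{eq:domination}, gives $\Pr_H(|\bar f_U-\mu_0|\ge t)\le8e^{-Nt^2/4}$. Integrating this tail yields $\EE_H(\bar f_U-\mu_0)^{2\ell}\le8\,\ell!\,(4/N)^\ell$. Centering at the mean $\mu_f$ increases the $L^{2\ell}$ norm by at most a factor of two, which proves the lemma.\qed

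\section{Moments of admissible functions}\label{app:admissible}

Consider a locally invariant $(n,1/2)$-design, and put $u=NP_U(x)$. We claim that for every admissible $\phi$, every fixed $j\ge1$ and all large $n$,
\begin{equation}\label{eq:polymoments}
\EE|\phi(u)|^j\le n^{O(1)}.
\end{equation}
Fixed positive powers of $u$ have bounded expectation by Eq.~\eqref{eq:moments}, so only the logarithm needs attention.

Apply independent Haar random single-qubit gates $V_1,\dots,V_n$ to $\psi$, which does not change its law. Write $P_U(x)$ as the product of the conditional probabilities of the successive bits of $x$. The $l$th factor is $\bra{x_l}V_l\varrho_lV_l^\dagger\ket{x_l}$, where the one-qubit state $\varrho_l$ depends only on $\psi,V_1,\dots,V_{l-1}$. The largest eigenvalue of $\varrho_l$ is at least $1/2$. The factor is therefore at least half of a random variable that is uniform on $[0,1]$. By Minkowski's inequality, every fixed $L^j$ norm of $\ln P_U(x)$ is $O(n)$. The same holds for $\ln u$, and Eq.~\eqref{eq:polymoments} follows. In particular, $P_U(x)>0$ almost surely. These estimates also apply to the Haar ensemble.

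Now let $f$ be as in Eq.~\eqref{eq:class}, and let $\|c\|$ be the Euclidean norm of $(c_i)_{i\ge1}$. Equation~\eqref{eq:polymoments} gives $M_f\le n^{O(1)}\|c\|$. The Haar density of $u$ is $(1-1/N)(1-u/N)_+^{N-2}$. It converges to $e^{-u}$ and is bounded by $e^{-u/2}$ for $N\ge4$. By dominated convergence, the Haar covariance matrix of the $\phi_i(u)$ converges to their covariance matrix under the exponential law. That limit is positive definite by hypothesis. Hence $\sigma_f=\Omega(\|c\|)$ for large $n$, which proves Eq.~\eqref{eq:class}.

\section{Lower bound on the depth}\label{app:lower}

We prove Proposition~\ref{prop:lower}. The argument follows a Pauli operator that fails to spread, a standard method for such bounds (compare Ref.~\cite{Deshpande}).

Write $d=2j+1$. Let $\mathcal A$, $\mathcal B$ and $\mathcal H$ be the two-copy twirls by an odd layer, an even layer and a Haar random unitary. They are orthogonal projections for the Hilbert--Schmidt inner product, and the range of $\mathcal H$ lies in the ranges of the other two. The circuit twirl is $\Phi=(\mathcal{ABA})^j$. Therefore $\Delta=\Phi-\mathcal H=(1-\mathcal H)\Phi(1-\mathcal H)$ satisfies $0\le\Delta\le1$.

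Put $\varrho=(\ket{0^n}\bra{0^n})^{\otimes2}$ and $Z=Z_1\otimes Z_1$, where $Z_1$ is the Pauli $Z$ operator on the first qubit. Then $\langle Z,Z\rangle=N^2$. Local invariance and the Cauchy--Schwarz inequality for $\Delta$ give
\begin{equation}
\EE\bar f_U-\mu_f=N^2\langle\varrho,\Delta\varrho\rangle
\ge|\langle Z,\Delta\varrho\rangle|^2
=\Big(\langle\Phi Z,\varrho\rangle-\frac1{N+1}\Big)^2.
\end{equation}

Let $E$ be a Pauli string. A gate twirl leaves $E\otimes E$ unchanged if $E$ is trivial on the gate's two qubits. Otherwise it replaces the restriction of $E$ to those qubits by a uniformly random one of the $15$ nontrivial Pauli operators. Thus $\Phi Z$ is a convex combination of operators $E\otimes E$, and each has non-negative overlap with $\varrho$.

Keep only the terms that remain supported on the first qubit and end as $Z$. Even layers do not act on that qubit, so these terms have total weight $(3/15)^j/15$. Hence $\langle\Phi Z,\varrho\rangle\ge5^{-j}/15$. Our assumptions give $n\ge15$ and $j\le n/10$, so this quantity is at least $2/(N+1)$. We conclude that
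\[
\EE\bar f_U-\mu_f\ge\frac{25^{-j}}{900}\ge\frac{25^{-n/10}}{900}\ge\frac{N^{-0.47}}{900}.
\]
The mean square bound follows from Jensen's inequality.\qed

\end{document}
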